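\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bord}{\mathbf{Bord}}
\newcommand{\Mor}{\mathbf{Alg}_{(1)}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Stk}{\mathbf{Stk}}
\newcommand{\Aff}{\mathbf{Aff}}
\newcommand{\Lex}{\mathbf{Lex}}
\newcommand{\Loc}{\mathcal Loc}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
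\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}

\title{The Character Field Theory via Framed Local Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of the character field theory of Ben-Zvi,
Gunningham and Nadler. This is the extended two-dimensional topological field
theory whose value on a point is the convolution category $\cD(G)$ of an affine
algebraic group, and whose value on a surface is the Borel--Moore homology of
the character stack. We write the theory down directly, as $\cD$-modules on
local systems trivialized at the corners. Its gluing law is codescent for
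$\cD$-modules along torsors, which we deduce from the finite-dimensionality of
the de Rham cohomology of the group. The proof uses neither the cobordism
hypothesis nor 1-affineness, and it applies equally to unoriented bordisms.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is an affine algebraic group over a field $k$ of characteristic
zero. It need not be connected or reductive.

\subsection{Summary of results}

For a finite CW complex $K$, let $\Loc_G(K)=\Map(K,BG)$ be the stack of
$G$-local systems on $K$. Write $\Cat$ for the symmetric monoidal
$\infty$-category of presentable $k$-linear dg categories and continuous
(colimit-preserving) functors, and $\Vect$ for its unit. Algebras, bimodules and
bimodule maps in $\Cat$ form the Morita $(\infty,2)$-category $\Mor(\Cat)$. We
give a new proof of the main theorem of Ben-Zvi, Gunningham and Nadler.

\begin{theorem}[{\cite[Theorem 1.1]{BGN}}]\label{main}
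There is a symmetric monoidal functor
\[
\cX_G:\Bord_2^{or}\longrightarrow\Mor(\Cat)
\]
with the following values.
\begin{itemize}
\item A point goes to the category $\cD(G)$ of $\cD$-modules on $G$, with the
convolution product.
\item A circle goes to the category $\cD(G)^G=\cD(G/G)$ of
conjugation-equivariant $\cD$-modules.
\item A closed surface $S$ goes to the Borel--Moore chains
$C_*^{BM}(\Loc_G(S))$.
\item A bordism $S$ between closed $1$-manifolds goes to the functor $q_*p^!$,
where $p$ and $q$ are the restriction maps
\[
\Loc_G(\partial_{in}S)\xleftarrow{\ p\ }\Loc_G(S)\xrightarrow{\ q\ }
\Loc_G(\partial_{out}S).
\]
\end{itemize}
\end{theorem}

As in \cite[\S3.1]{BGN}, direct images are morphisms of $\Cat$, and
$C_*^{BM}(Y)$ is the direct image of the dualizing sheaf $\omega_Y$ to a point.
For a non-representable map this means the continuous, or renormalized, direct
image. Section~\ref{BM} explains why continuity cannot be dropped, and how the
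unrenormalized equivariant Borel--Moore homology is also read off from $\cX_G$.

The proof gives somewhat more than the statement. The functor $\cX_G$ is defined
on unoriented bordisms. Its restriction to closed $1$-manifolds and their
bordisms is $\cD\circ\Loc_G$ as a symmetric monoidal functor, whereas \cite{BGN}
compares the two one surface at a time. We do not treat the filtered theory of
\cite{BGN}.

\subsubsection{The construction}
Let $M$ be a one-dimensional bordism from a finite set $P$ to a finite set $P'$.
Let $\Loc_G^{fr}(M)$ be the stack of \emph{framed} local systems on $M$, meaning
local systems trivialized over $P\sqcup P'$. The groups $G^P$ and $G^{P'}$ act
on it by changing the trivializations. We put
\[
\cX_G(P)=\cD(G^P),\qquad \cX_G(M)=\cD(\Loc_G^{fr}(M)),
\]
and let a surface with corners act by pull-push through its own stack of framed
local systems.

Two things have to be checked. The first is gluing. If $M'$ is a bordism out of
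$P'$, then forgetting the trivialization over $P'$ gives a $G^{P'}$-torsor
\[
\Loc_G^{fr}(M)\times\Loc_G^{fr}(M')\longrightarrow\Loc_G^{fr}(M\cup_{P'}M'),
\]
whose \v Cech nerve is a two-sided bar construction. So the gluing law says that
$\cD$-modules satisfy codescent along torsors. We prove this in
Section~\ref{Dmod}. The second is homotopy coherence. In Section~\ref{TFT} all
of it is obtained from the single fiber product~\eqref{formula}. The values
listed in Theorem~\ref{main} then hold by construction.

\subsection{Motivation: Finite gauge theory}

The two-dimensional gauge theory of a finite group $\Gamma$ can be built in two
ways. One can note that $k[\Gamma]$ is a separable symmetric Frobenius algebra
and apply a classification theorem. Or one can linearize the groupoids of
$\Gamma$-bundles, following Freed \cite{Freed} and
Freed--Hopkins--Lurie--Teleman \cite{FHLT}.

The proof in \cite{BGN} categorifies the first method. It obtains the
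$2$-dualizability of $\cD(G)$ from Beraldo's Morita equivalence with the rigid
category of Harish-Chandra bimodules \cite{Beraldo}, which rests on Gaitsgory's
1-affineness theorem \cite{1aff}. It then builds an $S^1$-invariant trace from
the cyclic bar construction and invokes the cobordism hypothesis \cite{LurieTFT}.
Finally it identifies the resulting theory by cutting surfaces into discs and
pairs of pants.

We categorify the second method, and need none of these steps. We take from the
literature the standard functoriality of $\cD$-modules for affine maps, some
general category theory, the definitions of the higher categories involved, and
the fact that gluing bordisms is a homotopy pushout. Each is stated where it is
used.

\subsection{Sheaf-theoretic context}

Factoring a field theory through correspondences is a familiar idea. For
character stacks, the non-extended composite $\cD\circ\Loc_G$ appears in
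\cite[\S3.1]{BGN}, and partially trivialized local systems on a circle are used
there to construct the trace. Non-extended lax monoidal theories of this kind
were constructed by Gonz\'alez-Prieto, Logares and Mu\~noz \cite{GLM} and by
Vogel \cite{Vogel}.

The closest work in the extended setting is that of Stefanich \cite{Stefanich}.
Starting as we do from \cite{CHS}, he attaches extended field theories to any
presentable six-functor formalism. They take values in presentable higher
categories, built from the formalism by enrichment and free cocompletion, and he
isolates codescent as the condition governing their descent. His construction is
much more general than ours. To reach Theorem~\ref{main} from it, one would need
the results of our Section~\ref{Dmod} and a comparison with the Morita category.
Formula~\eqref{formula} replaces both the categorification and the comparison.
The principle behind the formula, that a lax functor to a monoidal category gives
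algebras and bimodules, is classical; see \cite{CS} and, for
$\infty$-categories, \cite{Blom}.

Codescent along torsors is known. It is a case of Beraldo's identification of
categorical invariants with coinvariants \cite{Beraldo}, of which another proof
is given in an appendix to \cite{Whit}. Our proof adapts the usual argument for
descent along a faithful dualizable algebra (compare \cite[\S3]{Mathew}). The Kan
extension in Section~\ref{nonaffine} is a standard way to enlarge a sheaf theory
(see \cite[\S3.4]{HM}), and Lemma~\ref{cartesian} is a standard property of
correspondences (see \cite{HHLN}). We include proofs of both.

\section{$\cD$-modules on correspondences of quotient stacks}\label{Dmod}

Let $\Stk$ be the category of stacks of the form $X/H$, where $X$ is an affine
scheme of finite type over $k$ and $H$ is an affine algebraic group. Everything
we need about $\cD$-modules is contained in the following statement.

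\begin{theorem}\label{sheaf}
The theory of $\cD$-modules extends to a symmetric monoidal functor
\[
\cD:\Corr(\Stk)\longrightarrow\Cat,\qquad
(Y\xleftarrow{p}Z\xrightarrow{q}Y')\longmapsto q_*p^!.
\]
If $X\to Y$ is a torsor in $\Stk$ under an affine algebraic group, with \v Cech
nerve $X_\bullet$, then direct image gives an equivalence
$|\cD(X_\bullet)|\simeq\cD(Y)$ in $\Cat$.
\end{theorem}

Here $|-|$ is the colimit of a simplicial object. From now on ``category'' means
$\infty$-category.

\subsection{Preliminaries}\label{prelim}

Since $\cD$-modules do not see derived or nilpotent structure, we take all stacks
and fiber products to be classical. Every $Y\in\Stk$ has affine diagonal, so
every map from an affine scheme to $Y$ is affine. The formula
\[
X/H\times_Y X'/H'=(X\times_YX')/(H\times H')
\]
then shows that $\Stk$ has finite limits. Let $\Aff\subset\Stk$ be the full
subcategory of affine schemes.

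Let $\Sigma^n$ be the poset of intervals $(i,j)$, $0\le i\le j\le n$, with an
arrow from each interval to each of its subintervals. Let $\cC$ be a category
with finite limits. Call a diagram $X:\Sigma^n\to\cC$ \emph{Segal} if
\[
X_{il}\xrightarrow{\ \sim\ }X_{ij}\times_{X_{jj}}X_{jl}
\qquad\text{for all } i\le j\le l.
\]
The category $\Corr(\cC)$ has the Segal diagrams on $\Sigma^n$ as its space of
$n$-simplices \cite{Spans}. It is symmetric monoidal under the product of $\cC$.
There is a symmetric monoidal functor $\cC\to\Corr(\cC)$ sending $Y\to Y'$ to
$Y=Y\to Y'$.

Let $\Corr^{\aff}(\Stk)\subset\Corr(\Stk)$ have all objects, and those
correspondences $Y\leftarrow Z\to Y'$ for which $Z\to Y'$ is affine. We use the
following standard facts; see \cite[Vol.~I, Ch.~9 and Vol.~II, Ch.~4]{GR} and
\cite[\S\S5--6]{DG}. In the last two, $\pi:X\to Y$ is a torsor in $\Stk$ under an
affine algebraic group $H$.

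\begin{enumerate}
\item[(D1)] The rule $q_*p^!$ defines a lax symmetric monoidal functor
$\cD:\Corr^{\aff}(\Stk)\to\Cat$, which is symmetric monoidal on affine schemes.
This includes base change and the projection formula for affine maps. It also
includes the tensor product $\otimes$ on $\cD(Y)$, which has unit $\omega_Y$ and
is preserved by $!$-pullback.
\item[(D2)] (Smooth descent.) Pullback gives
$\cD(Y)\simeq\Tot\cD(X_\bullet)$. In particular $\pi^!$ is conservative.
\item[(D3)] (Smooth base change.) The functor $\pi^*=\pi^![-2\dim H]$ is left
adjoint to $\pi_*$. For an affine map $f:Y'\to Y$, with base changes $f'$ and
$\pi'$, the resulting map $\pi^*f_*\to f'_*\pi'^*$ is an equivalence.
\end{enumerate}

We also use the descent form of the Barr--Beck theorem, the dual of
\cite[Corollary 4.7.5.3]{HA}. Let $\cA^\bullet$ be a cosimplicial category with a
coaugmentation $U:\cA^{-1}\to\cA^0$, and suppose $\cA^{-1}$ has limits. Then
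$\cA^{-1}\simeq\Tot\cA^\bullet$ provided that:
\begin{enumerate}
\item[(a)] each $d^0:\cA^m\to\cA^{m+1}$, $m\ge-1$, has a right adjoint, and for
each $\alpha:[m]\to[n]$ in $\Delta_+$ the square formed by $\alpha$,
$[0]\star\alpha$ and the two maps $d^0$ satisfies the Beck--Chevalley condition
for these adjoints;
\item[(b)] $U$ is conservative;
\item[(c)] $U$ preserves totalizations of $U$-split cosimplicial objects.
\end{enumerate}

\subsection{Codescent along torsors}

\begin{proposition}\label{codescent}
Let $\pi:X\to Y$ be a torsor in $\Stk$ under an affine algebraic group $H$. Then
direct image gives an equivalence $|\cD(X_\bullet)|\simeq\cD(Y)$.
\end{proposition}

\begin{proof}
Put $R=\pi_*\pi^*\omega_Y$. The projection formula, and base change along
$X\times_YX\simeq X\times H$, give
\[
\pi_*\pi^*\simeq R\otimes-,\qquad \pi^!R\simeq C^*_{dR}(H)\otimes\omega_X.
\]
The de Rham cohomology of $H$ is finite-dimensional and nonzero, so $\pi^!R$ is a
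nonempty finite sum of shifts of the unit. Dualizability in a limit of symmetric
monoidal categories is checked termwise \cite[Proposition 4.6.1.11]{HA}. Hence
$R$ has a dual $R^\vee$, by (D2).

Fix $\cE\in\Cat$. For $n\ge-1$ let $\cA^n$ be the dg category of continuous
$k$-linear functors $\cD(X_n)\to\cE$, where $X_{-1}=Y$. It is presentable, so it
has limits. By the Yoneda lemma it suffices to show
$\cA^{-1}\simeq\Tot\cA^\bullet$. The coaugmentation is $U=(-)\circ\pi_*$, and it
has the right adjoint $V=(-)\circ\pi^*$. We check the three conditions above.

(a) The maps $d_0:X_{m+1}\to X_m$ are $H$-torsors, and the squares in question
come from cartesian squares of affine maps. So (a) follows from (D3) by
precomposition.

(b) It is enough to show that the image of $\pi_*$ generates $\cD(Y)$ under
colimits. Let $N$ be right orthogonal to this image. For every $N'\in\cD(Y)$,
\[
\Hom(N',R^\vee\otimes N)=\Hom(\pi_*\pi^*N',N)=0,
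\]
so $R^\vee\otimes N=0$. Applying $\pi^!$ gives
$C^*_{dR}(H)^\vee\otimes\pi^!N=0$. Thus $\pi^!N=0$, and $N=0$.

(c) Suppose that $U\Phi^\bullet$ is split, and let $\Psi$ be the cone of
\[
U(\Tot\Phi^\bullet)\longrightarrow\Tot(U\Phi^\bullet).
\]
The functor $V$ preserves limits. So does $VU=(-)\circ(R\otimes-)$, because it
has the left adjoint $(-)\circ(R^\vee\otimes-)$. Hence $V\Psi=0$; that is, $\Psi$
is right orthogonal to the image of $U$. On the other hand, the splitting makes
$\Tot(U\Phi^\bullet)$ a retract of $U\Phi^0$. So $\Psi$ lies in the thick
subcategory generated by the image of $U$. Therefore $\Hom(\Psi,\Psi)=0$, and
$\Psi=0$.
\end{proof}

\begin{corollary}\label{affines}
For $Y,Y'\in\Stk$, external product and direct image give equivalences
\[
\cD(Y)\otimes\cD(Y')\simeq\cD(Y\times Y'),\qquad
\colim_{T\in\Aff_{/Y}}\cD(T)\simeq\cD(Y).
\]
\end{corollary}

\begin{proof}
Write $Y=X/H$ and $Y'=X'/H'$ with $X$ and $X'$ affine. The \v Cech nerves
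$X_\bullet$ and $X'_\bullet$ consist of affine schemes. By
Proposition~\ref{codescent}, the first map is the realization of the equivalences
$\cD(X_n)\otimes\cD(X'_n)\simeq\cD(X_n\times X'_n)$.

By the same proposition, applied to the torsors $T\times_YX\to T$ and $X\to Y$,
the second map is the realization of the maps
\[
\colim_{T\in\Aff_{/Y}}\cD(T\times_YX_n)\longrightarrow\cD(X_n).
\]
These are equivalences. Indeed, $-\times_YX_n:\Aff_{/Y}\to\Aff_{/X_n}$ is a right
adjoint, hence cofinal, and $X_n$ is final in $\Aff_{/X_n}$.
\end{proof}

\subsection{Direct images along arbitrary maps}\label{nonaffine}

Closed surfaces lead to maps such as $BG\to\pt$, which (D1) does not cover. We
reach them by Kan extension, using one general fact. Consider a lax symmetric
monoidal functor to $\Cat$ and its left Kan extension along a symmetric monoidal
functor of small categories. The extension is again lax symmetric monoidal, and
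the unit transformation is monoidal. This is operadic left Kan extension
\cite[\S3.1]{HA}, in the form recalled in \cite{AGKRRV}.

\begin{proof}[Proof of Theorem~\ref{sheaf}]
Let $\widetilde\cD$ be the left Kan extension of $\cD$ along
$\Corr^{\aff}(\Stk)\to\Corr(\Stk)$. We claim that the unit
$\cD(Y)\to\widetilde\cD(Y)$ is an equivalence for every $Y$. Granting this,
$\widetilde\cD$ extends $\cD$. It is symmetric monoidal by
Corollary~\ref{affines}, and it satisfies codescent by
Proposition~\ref{codescent}.

By definition $\widetilde\cD(Y)$ is the colimit of $\cD(W)$ over the comma
category $J$ of all correspondences $W\leftarrow Z\to Y$. Let $I$ be the category
whose objects are all maps $Z\to Y$ in $\Stk$ and whose morphisms are the affine
maps over $Y$. Map $I$ to $J$ by $Z\mapsto(Z=Z\to Y)$. A morphism in $J$ from
$(W\leftarrow Z\to Y)$ to $(Z'=Z'\to Y)$ is a correspondence
$W\leftarrow Z''\to Z'$ with affine right leg, together with an identification
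$Z''\simeq Z$ over $W\times Y$. This is the same as an affine map $Z\to Z'$ over
$Y$. So $I\to J$ has a left adjoint, and is therefore cofinal.

Every map from an affine scheme to an object of $I$ is affine. Thus
Corollary~\ref{affines} says that $\cD|_I$ is left Kan extended from the full
subcategory $\Aff_{/Y}\subset I$. It follows that the composite
\[
\colim_{T\in\Aff_{/Y}}\cD(T)\longrightarrow\cD(Y)\longrightarrow
\colim_{Z\in I}\cD(Z)=\widetilde\cD(Y)
\]
is an equivalence. The first arrow is an equivalence by the same corollary, so
the second is too.
\end{proof}

\begin{remark}\label{renormalized}
By Corollary~\ref{affines}, the resulting functor $f_*$ for $f:Y\to Y'$ is the
unique continuous functor with compatible identifications $f_*t_*\simeq(ft)_*$
for all $t:T\to Y$ in $\Aff_{/Y}$. The renormalized direct image
$f_\blacktriangle$ of \cite[\S9.3]{DG} is continuous, functorial in $f$, and the
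usual direct image when $f$ is affine. So the two agree.
\end{remark}

\section{The field theory of framed local systems}\label{TFT}

We now deduce Theorem~\ref{main} from Theorem~\ref{sheaf}. The
$(\infty,2)$-categories involved are presented by $2$-fold Segal spaces. To
define a symmetric monoidal functor between them, it is therefore enough to give
a map of bisimplicial commutative monoids in spaces.

\subsection{Iterated correspondences and bimodules}\label{models}

We recall the definitions. Let $\Lex$ be the category of categories with finite
limits and left exact functors. For $\cC\in\Lex$, the $2$-fold Segal space
$\Corr_2(\cC)$ of \cite{Spans} is as follows. A point of $\Corr_2(\cC)_{n,r}$ is
a Segal diagram
\[
X:\Sigma^n\longrightarrow\Fun(\Sigma^r,\cC)
\]
such that every $X_{ij}$ is Segal on $\Sigma^r$ and every $X_{ii}$ is
\emph{constant}, meaning that it takes all arrows of $\Sigma^r$ to equivalences.

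For a monoidal category $\cV$, let $\Alg_{[n]}(\cV)$ be the category of
$\Delta^{\op}_{/[n]}$-algebras in $\cV$ \cite[\S\S2, 4]{Morita}. It is
functorial in $[n]$ and $\cV$, and it commutes with products in $\cV$ and with
$\Fun([r],-)$. Such an algebra has objects $M_{ij}$, for $0\le i\le j\le n$, and
coherently associative \emph{operations}
\[
M_{i_0i_1}\otimes\dots\otimes M_{i_{m-1}i_m}\longrightarrow M_{i_0i_m},
\qquad i_0\le\dots\le i_m.
\]
The case $m=0$ gives the units. If $\cV$ is cartesian monoidal, an algebra is the
same as a functor $F:\Delta_{/[n]}^{\op}\to\cV$ for which
\begin{equation}\label{monoid}
F(i_0,\dots,i_m)\xrightarrow{\ \sim\ }F(i_0,i_1)\times\dots\times F(i_{m-1},i_m)
\qquad(m\ge0).
\end{equation}
Its operations are then the maps $F(i_0,\dots,i_m)\to F(i_0,i_m)$.

An algebra $M\in\Alg_{[n]}(\Cat)$ is \emph{composite} if, for all
$i\le j\le l$, the augmentation of the bar construction
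\[
M_{ij}\otimes_{M_{jj}}M_{jl}
=|M_{ij}\otimes M_{jj}^{\otimes\bullet}\otimes M_{jl}|\longrightarrow M_{il}
\]
is an equivalence. The Morita category $\Mor(\Cat)$ is presented by the $2$-fold
Segal space whose $(n,r)$-simplices are the functors $[r]\to\Alg_{[n]}(\Cat)$
that take composite values and induce equivalences on each $M_{ii}$; see
\cite[\S\S4--5]{Morita} and \cite[\S2]{Remarks}. Its symmetric monoidal structure
comes from regarding $\Cat$ as a commutative monoid in monoidal categories.

The symmetric monoidal structures on our maps will be automatic. The category
$\Lex$ is semiadditive, each $\cC$ being a commutative monoid under its cartesian
product. So a product-preserving functor on $\Lex$ lifts uniquely to commutative
monoids, and so does any natural transformation between two such functors. The
symmetric monoidal structures on $\Corr(\cC)$ and $\Corr_2(\cC)$ are of this
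form.

Finally, let $\Bord_2$ be the unoriented bordism $(\infty,2)$-category and $\cS$
the category of finite homotopy types. By \cite[Theorem D]{CHS}, there is a
symmetric monoidal functor $\Bord_2\to\Corr_2(\cS^{\op})$ that sends a bordism to
the diagram formed by its homotopy type and those of its faces and corners. This
expresses that gluing is a homotopy pushout, and it is constructed without the
cobordism hypothesis.

Write $\cC_*$ for the category of pointed objects of $\cC$. The stack
$\Loc_G(K)$ is a finite limit of copies of $BG$, and the trivial local system is
a base point. So $\Loc_G$ is a left exact functor $\cS^{\op}\to\Stk_*$, and we
obtain a symmetric monoidal functor
\begin{equation}\label{classical}
\Loc_G:\Bord_2\longrightarrow\Corr_2(\Stk_*).
\end{equation}

\subsection{From pointed correspondences to algebras}

Call a natural transformation \emph{cartesian} if all its naturality squares are
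pullbacks. Let $\cQ_r(\cC)\subset\Fun(\Sigma^r,\cC)$ be the subcategory of Segal
diagrams and cartesian transformations. It is a symmetric monoidal subcategory
for the cartesian product, and $\cQ_0(\cC)=\cC$.

\begin{lemma}\label{cartesian}
There is a symmetric monoidal functor $\cQ_r(\cC)\to\Fun([r],\Corr(\cC))$,
natural in $[r]$ and in $\cC\in\Lex$, which sends a Segal diagram to the
corresponding $r$-simplex. For $r=0$ it is the functor $\cC\to\Corr(\cC)$ of
Section~\ref{prelim}.
\end{lemma}

\begin{proof}
To a chain $Y^0\to\dots\to Y^s$ in $\cQ_r(\cC)$ we must assign a functor
$[s]\times[r]\to\Corr(\cC)$. Send a simplex $(\alpha,\beta):[t]\to[s]\times[r]$
to the diagram
\[
\Sigma^t\longrightarrow\cC,\qquad (i,j)\longmapsto Y^{\alpha i}_{\beta i,\beta j}.
\]
This diagram is Segal: for $i\le j\le l$ we have
\[
Y^{\alpha i}_{\beta i,\beta l}
\simeq Y^{\alpha i}_{\beta i,\beta j}\times_{Y^{\alpha i}_{\beta j,\beta j}}
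Y^{\alpha i}_{\beta j,\beta l}
\simeq Y^{\alpha i}_{\beta i,\beta j}\times_{Y^{\alpha j}_{\beta j,\beta j}}
Y^{\alpha j}_{\beta j,\beta l},
\]
since $Y^{\alpha i}$ is Segal and $Y^{\alpha i}\to Y^{\alpha j}$ is cartesian.
The construction is restriction along a map of posets
$\Sigma^t\to[s]\times\Sigma^r$, and these maps are strictly compatible with
changes of $[r]$, $[s]$ and $[t]$. So it defines a functor, natural in $[r]$ and
$\cC$. Its source and target preserve products in $\cC$, so it is symmetric
monoidal.
\end{proof}

Now let $X\in\Corr_2(\cC_*)_{n,r}$. For $\sigma=(i_0,\dots,i_m):[m]\to[n]$,
define an object of $\Fun(\Sigma^r,\cC)$ by taking the fiber over the base point:
\begin{equation}\label{formula}
F(i_0,\dots,i_m)=X_{i_0i_m}\times_{X_{i_0i_0}\times\dots\times X_{i_mi_m}}\pt.
\end{equation}
When $X$ comes from a chain of bordisms, this is the stack of local systems on
the part between the cuts $i_0$ and $i_m$, with a trivialization along each of
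the cuts $i_0,\dots,i_m$. A repeated index gives several trivializations along
the same cut.

\begin{proposition}\label{framing}
Formula~\eqref{formula} defines a map of bisimplicial commutative monoids
\[
\Corr_2(\cC_*)_{n,r}\longrightarrow\Map\bigl([r],\Alg_{[n]}(\Corr(\cC))\bigr).
\]
The $(i,j)$ entry of the image of $X$ is the $r$-simplex $F(i,j)$ of
$\Corr(\cC)$. For $r=0$, the image of $X$ is the algebra $F$ in $\cC$,
transported along $\cC\to\Corr(\cC)$.
\end{proposition}

\begin{proof}
The map $X_{i_0i_m}\to\prod_aX_{i_ai_a}$ is the restriction from the limit of
$\sigma^*X$ over $\Sigma^m$ to its limit over the discrete subset
$\{(a,a)\}\subset\Sigma^m$. The inclusion of this subset is natural in $[m]$, so
the fiber of the restriction is a functor of the pair $([m],\sigma^*X)$. Hence
$F$ is a functor on $\Delta_{/[n]}^{\op}$, and $X\mapsto F$ is natural in $[n]$,
$[r]$ and $\cC$.

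Since $X$ is Segal, $X_{i_0i_m}$ is the iterated fiber product of the
$X_{i_{a-1}i_a}$ over the intermediate $X_{i_ai_a}$. Passing to fibers over the
base points turns this into a product. So \eqref{monoid} holds, and $F$ is an
algebra in $\Fun(\Sigma^r,\cC)$.

We claim that its objects and operations lie in $\cQ_r(\cC)$. Each $F(i,j)$ is a
limit of Segal diagrams, hence Segal. For $m\ge1$, the operation
$F(i_0,\dots,i_m)\to F(i_0,i_m)$ is a base change of
\[
\pt\longrightarrow\prod_{0<a<m}X_{i_ai_a}.
\]
For $m=0$ it is the map $\pt\to\pt\times_{X_{ii}}\pt$. Both of these are maps
between constant diagrams on $\Sigma^r$, so they are cartesian. Cartesian
transformations are stable under base change, which proves the claim.

Thus $F$ is an algebra in $\cQ_r(\cC)$. Lemma~\ref{cartesian} carries it to an
algebra in $\Fun([r],\Corr(\cC))$, that is, to a functor
$[r]\to\Alg_{[n]}(\Corr(\cC))$. The resulting map is natural in $[n]$, $[r]$ and
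$\cC$. Its source and target preserve products in $\cC$, so it is a map of
commutative monoids.
\end{proof}

\subsection{Gluing and identification of the values}

\begin{proof}[Proof of Theorem~\ref{main}]
Compose \eqref{classical} with the maps given by Proposition~\ref{framing} and
Theorem~\ref{sheaf}:
\[
(\Bord_2)_{n,r}\to\Corr_2(\Stk_*)_{n,r}
\to\Map\bigl([r],\Alg_{[n]}(\Corr(\Stk))\bigr)
\xrightarrow{\ \cD\ }\Map\bigl([r],\Alg_{[n]}(\Cat)\bigr).
\]
This is a map of bisimplicial commutative monoids. We check that it lands in the
union of components that presents $\Mor(\Cat)$.

The diagram $F(i,i)=\pt\times_{X_{ii}}\pt$ is constant, so the functors induced
on $M_{ii}$ are equivalences. Being composite is a condition at each vertex of
$[r]$, so take $r=0$ and fix $i\le j\le l$. We have $X_{jj}=BH$ with $H=G^P$,
where $P$ is the $0$-manifold at the $j$th cut. By \eqref{formula}, the map
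$F(i,j,l)\to F(i,l)$ is a base change of $\pt\to BH$. It is therefore an
$H$-torsor, and by \eqref{formula} again its \v Cech nerve is
\[
F(i,\underbrace{j,\dots,j}_{\bullet+1},l)\simeq
F(i,j)\times F(j,j)^{\bullet}\times F(j,l).
\]
This is the bar construction of the algebra $F$. The monoidal functor $\cD$ takes
it to the bar construction of $M=\cD(F)$. So codescent says exactly that
$M_{ij}\otimes_{M_{jj}}M_{jl}\to M_{il}$ is an equivalence.

We have constructed a symmetric monoidal functor $\Bord_2\to\Mor(\Cat)$. Let
$\cX_G$ be its composite with the functor $\Bord_2^{or}\to\Bord_2$ that forgets
orientations.

For a point, $X_{00}=BG$. Then $F$ is the \v Cech nerve of $\pt\to BG$, which is
the group $G$. So $\cX_G(\pt)$ is $\cD(G)$, with product given by direct image
along the multiplication of $G$.

For closed $1$-manifolds and bordisms between them, $n=1$ and
$X_{00}=X_{11}=\pt$. Then $F(0,1)=X_{01}$, and both algebras $M_{00}$ and
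$M_{11}$ are $\Vect$. So on endomorphisms of the empty $0$-manifold, $\cX_G$ is
the symmetric monoidal functor $\cD\circ\Loc_G$. It sends $S^1$ to $\cD(G/G)$,
which is $\cD(G)^G$ by (D2). It sends a bordism $S$ to $q_*p^!$. If $S$ is
closed, this is the endofunctor of $\Vect$ given by the complex
$q_*p^!k=q_*\omega_{\Loc_G(S)}=C_*^{BM}(\Loc_G(S))$.
\end{proof}

\subsection{Equivariant Borel--Moore chains}\label{BM}

We end by spelling out the value on a closed connected surface $S$. Put
$Z=\Hom(\pi_1(S),G)$, and factor the map to a point as
\[
\Loc_G(S)=Z/G\xrightarrow{\ f\ }BG\xrightarrow{\ b\ }\pt.
\]
By base change, $f_*\omega\in\cD(BG)$ is the complex $C_*^{BM}(Z)$ with its
$G$-action. By Remark~\ref{renormalized}, $b_*$ is the continuous form of
$G$-equivariant cohomology: it agrees with the de Rham cohomology of $BG$ on
compact objects \cite[\S9.1]{DG}. In this sense $\cX_G(S)=b_*f_*\omega$ is the
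complex of $G$-equivariant Borel--Moore chains of $Z$. Neither of the following
remarks is needed for Theorem~\ref{main}.

\begin{remark}
The unrenormalized equivariant chains are the homotopy invariants
$\Hom(\omega_{BG},f_*\omega)$, and $\cX_G$ computes these too. Cut $S$ into a
disc $D^2$ and its complement $S^\circ$, and view both as bordisms
$\emptyset\to S^1$. Then $\cX_G(D^2)=e_*\omega_{BG}$, where $e:BG\to G/G$ is the
closed embedding of the identity. The adjunction $(e_*,e^!)$ and base change give
\[
\Hom_{\cD(G/G)}\bigl(\cX_G(D^2),\cX_G(S^\circ)\bigr)\simeq
\Hom_{\cD(BG)}(\omega_{BG},f_*\omega).
\]
\end{remark}

\begin{remark}
The unrenormalized chains cannot in general be the values on closed surfaces of
a theory with $S^1\mapsto\cD(G/G)$. Any such theory sends the torus to the
Hochschild homology of $\cD(G/G)$. For $G=\Gm$ this is the category of modules
over $W\otimes\Lambda$, where $W$ is the ring of differential operators on $\Gm$
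and $\Lambda$ is an exterior algebra on one generator of homological degree $1$.
Now $HH_*(W)\simeq H^{2-*}_{dR}(\Gm)$ is nonzero, and $HH_n(\Lambda)\ne0$ for all
$n\ge0$. So the value on the torus has homology in arbitrarily large degrees.
Unrenormalized equivariant Borel--Moore homology vanishes in large degrees.
\end{remark}

\end{document}
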